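# ON THE LYAPUNOV EXPONENTS OF PLANAR RANDOM WALKS IN SMALL RANDOM POTENTIALS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the asymptotic behaviour of the quenched and annealed Lyapunov exponents of the simple random walk on $\mathbb Z^2$ in a small i.i.d. potential, with no integrability assumption. The underlying estimate holds on $\mathbb Z^d$ for all $d\ge2$ and is uniform in the law of the potential. For dilute traps in dimensions two and three, it also gives the first corrections to the leading term.

## 1 Introduction

Fix $d\ge2$. Under $P_x$, with expectation $E_x$, the process $(S_t)_{t\in\mathbb N}$ is a simple random walk on $\mathbb Z^d$ issued from $x$. The potential is an i.i.d. family $V(z)$, $z\in\mathbb Z^d$, with law $F$ on $[0,\infty]$, and $\mathbb P,\mathbb E$ refer to it. We write $F\in\mathcal D$ if $F\neq\delta_0$ and $\mathbb P(V(0)<\infty)$ exceeds the threshold of site percolation. The infinite cluster of $\{V<\infty\}$ is then called $\mathcal C$. We use $|\cdot|$ for the Euclidean norm.

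Let $H(y)$ be the first time at which $S_t=y$. For $h\in\mathbb R^d\setminus\{0\}$ and $r>0$, let $H(h,r)$ be the first time at which $h\cdot S_t\ge r$. Put
$$
e(y)=E_0\Big[\exp\Big(-\sum_{t<H(y)}V(S_t)\Big);\,H(y)<\infty\Big],\qquad e(h,r)=E_0\exp\Big(-\sum_{t<H(h,r)}V(S_t)\Big).
$$
The quenched exponent was constructed by Zerner [18] for integrable potentials and by Mourrat [15] in general.

**Theorem A** ([15]). *For $F\in\mathcal D$ there is a deterministic norm $\alpha_F$ such that, for $x\in\mathbb Z^d$,*
$$\big(n^{-1}\ln e(nx)+\alpha_F(x)\big)\mathbf 1_{\{0,nx\in\mathcal C\}}\to0\quad\text{in probability.}$$
*For each $h\neq0$, almost surely on $\{0\in\mathcal C\}$,*
$$
\lim_{r\to\infty}-\frac1r\ln e(h,r)=\frac1{\alpha_F^*(h)},\qquad\text{where }\ \alpha_F^*(h)=\sup_{x\ne0}\frac{h\cdot x}{\alpha_F(x)}.
$$

**Theorem B** (see Flury [6]). *For $F\in\mathcal D$ and $x\in\mathbb Z^d$, the limit $\beta_F(x)=\lim_n-n^{-1}\ln\mathbb E\,e(nx)$ exists, and $\beta_F$ extends to a norm.*

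Markov's inequality gives $\beta_F\le\alpha_F$. For the constant potential $\lambda>0$, both norms equal
$$
\xi_\lambda(x)=\max\{h\cdot x:\Lambda(h)=\lambda\},\qquad \Lambda(h)=\ln\Big(\frac1d\sum_{i=1}^d\cosh h_i\Big),
$$
and $\xi_\lambda(x)=\sqrt{2d\lambda}\,|x|\,(1+O(\lambda))$ as $\lambda\to0$.

We are interested in the size of $\alpha_F$ and $\beta_F$ when the potential is small. Suppose that $V=\gamma U$ and $\gamma\to0$. Following work of Wang [17], Kosygina, Mountford and Zerner [8] showed that both exponents are equivalent to $\sqrt{2d\gamma\,\mathbb EU}\,|x|$ when $U$ is integrable. Mountford and Mourrat [13, 14] removed the integrability assumption for $d\ge3$ and finite $U$. They proved that the point-to-hyperplane exponents are equivalent to $\sqrt{2d\,m(F)}$, where
$$
m(F)=\int\Big(\bar g+\frac1{e^t-1}\Big)^{-1}dF(t) \tag{1}
$$
and $\bar g=1/q_d$, with $q_d$ the probability that the walk never returns to its starting point. In the plane $q_2=0$ and this formula degenerates. To our knowledge the planar problem has remained open.

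We solve it here. The size of the potential is measured by
$$\theta=\theta(F)=\int(1-e^{-t})\,dF(t),$$
which tends to $0$ exactly when $F$ converges weakly to $\delta_0$.

**Theorem 1.** *Let $d=2$, and define $m(F)$ by (1) with $\bar g=\pi^{-1}\ln(1/\theta)$. As $\theta\to0$, uniformly in $F\in\mathcal D$ and $x\neq0$, both $\alpha_F(x)$ and $\beta_F(x)$ are equal to*
$$
2\sqrt{m(F)}\;|x|\,\Big(1+O\Big(\frac{\ln\ln(1/\theta)}{\ln(1/\theta)}\Big)\Big).
$$
*For $d\ge3$ and $\bar g=1/q_d$, both are equal to $\sqrt{2d\,m(F)}\,|x|\,(1+O(\sqrt\theta))$, with the same uniformity.*

Le [9] proves that the exponents are continuous at laws $F\ne\delta_0$. There the potential is integrated over the set of visited sites, and the Markov property shows that each visited site accounts for a mean time of at most the Green function at the origin. In the plane this Green function is infinite, so [9] assumes that $V\ge\lambda>0$. We count visits in a similar way, but let the potential produce the constant $\lambda$ itself.

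For $s,k>0$ set
$$
g(s)=\sum_{t\ge0}e^{-st}P_0(S_t=0),\qquad \varphi(k)=-\ln\mathbb E\,e^{-kV(0)},\qquad \varphi(0)=0 .
$$
The function $\varphi$ is concave and nondecreasing. Let $L_s$ be a geometric variable on $\{1,2,\dots\}$ with mean $g(s)$. We define $\lambda=\lambda(F)>0$ by
$$
\lambda\,g(\lambda)=E\,\varphi(L_\lambda). \tag{2}
$$
Lemma 1 shows that this equation has exactly one solution. We write $g=g(\lambda)$ and
$$
D=\frac{\mathbb E\big[(1-e^{-gV(0)})^2\big]}{g^2},\qquad
\varepsilon=\begin{cases}D/\lambda&\text{if }d=2,\\ D\,\lambda^{-1/2}\ln(1/\lambda)&\text{if }d\ge3.\end{cases}
$$

**Theorem 2.** *For $d\ge2$ there are $\theta_0,C>0$, depending only on $d$, such that for all $F\in\mathcal D$ with $\theta(F)\le\theta_0$ and all $x$,*
$$
(1-C\varepsilon^2)\,\xi_\lambda(x)\le\beta_F(x)\le\alpha_F(x)\le(1+C\varepsilon^2)\,\xi_\lambda(x).
$$
*Moreover $\varepsilon^2\le C/\ln^2(1/\theta)$ if $d=2$, and $\varepsilon^2\le C\theta\ln^2(1/\theta)$ if $d\ge3$.*

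**Remark 1.** The laws need not form a scaling family, and infinite values are allowed. For hard traps of small density, Theorem 2 gives three terms of the expansion in $d=2$ and two terms in $d=3$ (Corollary 2). Equation (2) is a relative of the coherent potential approximation used in physics [16].

**Remark 2.** If $d=2$ and $V=\gamma U$ with $\mathbb EU^2<\infty$, then $\varepsilon=O(\gamma)$, so $\alpha_F(x)-\beta_F(x)=O(\gamma^{5/2})|x|$. We do not prove a matching lower bound on the gap. For equality of the two exponents when $d\ge4$, see [7, 19].

Both halves of Theorem 2 come from estimates for a walk with a small drift. Fix $h$ with $\Lambda(h)=\lambda$. Let $P^h_x$ be the law of the walk whose first $n$ steps have density $e^{h\cdot(S_n-x)-\lambda n}$ with respect to $P_x$. Its mean step is $v=\nabla\Lambda(h)$. For finitely supported $\ell,\ell':\mathbb Z^d\to\mathbb N$, define
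$$
\Phi(\ell)=\sum_z\varphi(\ell(z)),\qquad I(\ell,\ell')=\Phi(\ell)+\Phi(\ell')-\Phi(\ell+\ell').
$$
Then $0\le I(\ell,\ell')\le\Phi(\ell)$. Let $\ell_{[a,b)}(z)$ count the visits of $S$ to $z$ during $[a,b)$, and put $\Phi_n=\Phi(\ell_{[0,n)})$. By independence,
$$\mathbb E\exp\Big(-\sum_{t<n}V(S_t)\Big)=e^{-\Phi_n}.$$
The constants $c,C$ depend only on $d$, and $C_k$ depends only on $d$ and $k$. We always take $\theta$ smaller than a constant depending on $d$.

**Theorem 3.** *Let $n$ be a power of $2$ such that $R=\lambda n\ge1$.*

*(i) Under $P^h_0$ we have $E^h_0(\Phi_{2n}-\Phi_n)\ge R$, and $\|\Phi_n-R\|_k\le C_k\,\varepsilon\sqrt R$ for every integer $k\ge2$.*

*(ii) Let $S,S'$ be independent with laws $P^h_x,P^h_{x'}$, and put*
$$\hat I_j=\min\big\{4R,\ I(\ell_{[2jn,2(j+1)n)},\ell'_{[2jn,2(j+1)n)})\big\}.$$
*There is $c_0=c_0(d)>0$ such that, if $\varepsilon R\le c_0$ and $\varepsilon\sqrt{RN}\le c_0$, then for all $x,x'$,*
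$$
E\exp\Big(4\sum_{0\le j<N}\hat I_j\Big)\le1+C\varepsilon\sqrt{RN}.
$$

Theorem 3 is proved in Section 2, and the other results in Section 3. Several of the tools are classical. The dyadic decomposition of $\Phi_n$ is the one Le Gall [10] used for the range. The moment method of Lemma 2 is standard for intersections of walks [2, 4]. The second moment method comes from directed polymers [3]. The use of coarse-graining to bound the quenched cost is close in spirit to [1, 14].

## 2 Proof of Theorem 3

Let $Y(k)=k+g\mathbf 1_{\{k>0\}}$, so that a visited site is charged its local time plus one Green function. Define
$$J(\ell,\ell')=\sum_zY(\ell(z))\,Y(\ell'(z)).$$
This quantity is subadditive in each argument.

**Lemma 1.** *Equation (2) has a unique solution, and*
$$
\lambda\le\varphi(1)\le\lambda g\le\varphi(g)\le16\lambda g,\qquad D\le16\lambda/g. \tag{3}
$$
*For small $\theta$ we also have $I(\ell,\ell')\le8D\,J(\ell,\ell')$ for all $\ell,\ell'$.*

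*Proof.* By Fourier inversion, $sg(s)$ is an average of the functions $s/(1-\chi e^{-s})$ with $\chi\in[-1,1]$. Each of them is strictly increasing in $s$. Hence $sg(s)$ increases continuously from $0$ to $\infty$. The function $E\varphi(L_s)$ is continuous, nonincreasing and at least $\varphi(1)>0$. So (2) has exactly one solution.

Write $L=L_\lambda$. By monotonicity, Jensen's inequality and concavity,
$$\varphi(1)\le E\varphi(L)\le\varphi(g)\le g\varphi(1).$$
Since $EL^2\le2g^2$, the Paley–Zygmund inequality gives $P(L\ge g/2)\ge1/8$. Therefore $E\varphi(L)\ge\varphi(g)/16$. Finally $g^2D\le1-e^{-\varphi(g)}\le\varphi(g)$. This proves (3).

For small $\theta$, (3) gives $\varphi(g)\le1$, and then $\varphi(g)\le2(1-e^{-\varphi(g)})\le2g\sqrt D$. By concavity in $k$,
$$
\|1-e^{-kV(0)}\|_2\le(g+k)\sqrt D,\qquad\varphi(k)\le2(g+k)\sqrt D .
$$
Let $k,k'\ge1$ and $\psi=\varphi(k)+\varphi(k')-\varphi(k+k')$. If $\varphi(k),\varphi(k')\le1$, then
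$$
\psi=\ln\Big(1+e^{\varphi(k)+\varphi(k')}\operatorname{Cov}\big(e^{-kV(0)},e^{-k'V(0)}\big)\Big)\le e^2D\,Y(k)Y(k').
$$
Otherwise $\psi\le\min\{\varphi(k),\varphi(k')\}\le\varphi(k)\varphi(k')\le4D\,Y(k)Y(k')$. Summing over the sites ends the proof. ∎

We shall use the classical expansions, as $s\to0$ (see [12]),
$$
g(s)=\frac1\pi\ln\frac8s+O\Big(s\ln\frac1s\Big)\quad(d=2),\qquad g(s)=\frac1{q_3}-\frac{3\sqrt6}{2\pi}\sqrt s+O(s)\quad(d=3). \tag{4}
$$
For every $d\ge3$, the bound $P_0(S_t=0)\le Ct^{-3/2}$ gives $g(s)=1/q_d+O(\sqrt s)$. Since $\varphi(1)=-\ln(1-\theta)$, the bounds on $\varepsilon$ in Theorem 2 follow from (3). In particular $\lambda$ and $\varepsilon$ tend to $0$ with $\theta$, uniformly in $F$. Taylor expansion and convexity of $\Lambda$ give
$$
c\sqrt\lambda\le|h|,|v|\le C\sqrt\lambda\le1,\qquad\lambda\le h\cdot v\le C\lambda. \tag{5}
$$

Put $\rho(n)=\min\{1,(\lambda n)^{1/4}\}$ if $d=2$, and $\rho(n)=1/\ln(1/\lambda)$ if $d\ge3$. In both cases
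$$
\sum_{i\ge0:\ 2^i\le1/\lambda}\rho(2^i)\le C. \tag{6}
$$

**Lemma 2.** *Let $S,S'$ be independent walks with arbitrary starting points, each of law $P^h$ or $P^{-h}$. Let $J=J(\ell_{[0,n)},\ell'_{[0,n)})$. For all integers $n,k\ge1$,*
$$
D\|J\|_k\le Ck^{3/2}\,\varepsilon\sqrt{\lambda n}\qquad\text{and}\qquad D\|J\|_k\le C_k\,\rho(n)\,\varepsilon\sqrt{\lambda n}.
$$

*Proof.* Let $w_t=1+g$ if $S_t\notin\{S_0,\dots,S_{t-1}\}$, and $w_t=1$ otherwise. Then
$$Y(\ell_{[0,n)}(z))=\sum_{t<n}w_t\mathbf 1_{\{S_t=z\}}.$$
For $0<\eta\le1$ let $G_\eta(z)=\sum_te^{-\eta t}P^h_0(S_t=z)$, so that $G_\eta(0)=g(\lambda+\eta)$. The strong Markov property at the first visit to $z$ gives
$$
\Gamma_\eta(z):=\sum_te^{-\eta t}E^h_0[w_t;S_t=z]=\Big(1+\frac{g(\lambda)}{g(\lambda+\eta)}\Big)G_\eta(z).
$$
We first show that
$$
D\|\Gamma_\eta\|_{\ell^2}^2\le C\rho(1/\eta)\,\varepsilon\sqrt{\lambda/\eta}. \tag{7}
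$$

Let $\chi$ be the characteristic function of one step. By Plancherel's formula, $\|G_\eta\|_{\ell^2}^2$ is the average of $|1-e^{-\eta}\chi(\zeta)|^{-2}$ over $[-\pi,\pi]^d$. We have
$$\operatorname{Re}(1-e^{-\eta}\chi(\zeta))\ge c(\eta+|\zeta|^2),\qquad \operatorname{Im}\chi(\zeta)=\sum_iv_i\sin\zeta_i.$$
If $d\ge3$, the real part gives $\|G_\eta\|^2_{\ell^2}\le C\eta^{-1/2}$. As $g$ is bounded, (7) follows.

If $d=2$, the real part gives $\|G_\eta\|^2_{\ell^2}\le C/\eta$. For a second bound, assume without loss of generality that $|v_1|\ge|v|/2$. On $[-1,1]^2$, change the variable $\zeta_1$ to $y=\operatorname{Im}\chi(\zeta)$. This gives
$$
\|G_\eta\|^2_{\ell^2}\le C+\frac C{|v|}\iint\frac{dy\,d\zeta_2}{(\eta+\zeta_2^2)^2+y^2}\le\frac C{\sqrt{\lambda\eta}}.
$$
Also $g(\lambda)/g(\lambda+\eta)\le C(1+\eta/\lambda)^{1/8}$ by (4). The first bound on $G_\eta$ now proves (7) for $\eta\ge\lambda$, and the second proves it for $\eta\le\lambda$.

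Next expand $\prod_{i\le k}Y(\ell_{[0,n)}(z_i))$ as a sum over $k$ times, and order these times. Forgetting the path before a time $s\le t$ can only increase $w_t$. So the Markov property yields
$$
E\prod_{i=1}^kY(\ell_{[0,n)}(z_i))\le e^{\eta n}\sum_{\pi}\prod_{i=1}^k\Gamma_\eta(z_{\pi(i)}-z_{\pi(i-1)}).
$$
Here $\pi$ runs over the permutations of $\{1,\dots,k\}$ and $z_{\pi(0)}=S_0$. Under $P^{-h}$, the function $\Gamma_\eta$ is replaced by its reflection.

As a function of $(z_1,\dots,z_k)$, the right side has $\ell^2$ norm at most $e^{\eta n}k!\,\|\Gamma_\eta\|_{\ell^2}^k$. By the Cauchy–Schwarz inequality,
$$
\|J\|_k\le e^{2\eta n/k}\,k^2\,\|\Gamma_\eta\|_{\ell^2}^2 .
$$
With (7), the choice $\eta=1/n$ gives the second claim, and the choice $\eta=k/n$ gives the first when $k\le n$. When $k>n$, use (7) and the deterministic bound
$$J\le(1+g)^2n^2\le\|\Gamma_1\|^2_{\ell^2}\,k^{3/2}\sqrt n.\qquad∎$$

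**Proof of part (i).** We have $\Phi_{t+1}-\Phi_t=\varphi(N_t)-\varphi(N_t-1)$, where $N_t$ counts the times $s\le t$ with $S_s=S_t$. By reversing the order of the steps, $N_t$ has the law of the number of visits to $0$ up to time $t$. Under $P_0^h$ this number increases to a geometric variable $L$ of mean $g$. By concavity, $E^h_0(\Phi_{t+1}-\Phi_t)$ therefore decreases to
$$
\sum_{k\ge1}\frac{P(L\ge k)}g\big(\varphi(k)-\varphi(k-1)\big)=\frac{E\varphi(L)}g=\lambda .
$$
This proves the first claim, and also that $E^h_0\Phi_t/t\to\lambda$.

For $a\ge1$ let $I_a=I(\ell_{[0,a)},\ell_{[a,2a)})$. Seen from $S_a$, the past and the future are independent walks of laws $P^{-h}$ and $P^h$. Lemmas 1 and 2 give
$$
\|I_a\|_k\le C_k\,\rho(a)\,\varepsilon\sqrt{\lambda a}. \tag{8}
$$

For large $a$ the drift gives a better bound. Let
$$
M=\sup_{t\ge0}\big(\lambda t-h\cdot(S_{a+t}-S_a)\big)+\max_{0\le s\le a}\big(\lambda s-h\cdot(S_a-S_{a-s})\big).
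$$
Since $e^{\lambda t-h\cdot S_t}$ is a $P^h_0$-martingale, $P^h_0(M\ge r)\le2e^{-r/2}$. If $S_{a-s}=S_{a+t}$, then $\lambda(s+t)\le M$. So on $\{M<r\}$, the value of $I_a$ does not change if we keep only $\min\{a,\lceil r/\lambda\rceil\}$ times on each side of $a$. Split according to $r-1\le M<r$ and use (8) with exponent $2k$:
$$
\|I_a\|_k\le\sum_{r\ge1}C_{2k}\,\varepsilon\sqrt{r+1}\;P^h_0(M\ge r-1)^{1/(2k)}\le C_k\,\varepsilon. \tag{9}
$$

Halving the time interval repeatedly, we obtain
$$
\Phi_n=n\varphi(1)-\sum_{i:\,2^i<n}\ \sum_{j=1}^{n/2^{i+1}}I_{i,j}.
$$
For each $i$, the variables $I_{i,j}$ are independent copies of $I_{2^i}$. Apply the Marcinkiewicz–Zygmund inequality to each inner sum, and then use (8), (9) and (6):
$$
\|\Phi_n-E^h_0\Phi_n\|_k\le C_k\,\varepsilon\sqrt{\lambda n}\,\Big(\sum_{2^i\le1/\lambda}\rho(2^i)+\sum_{2^i>1/\lambda}(\lambda2^i)^{-1/2}\Big)\le C_k\,\varepsilon\sqrt R .
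$$
Finally, $E^h_0\Phi_{2a}=2E^h_0\Phi_a-E^h_0I_a$ and $E^h_0\Phi_t/t\to\lambda$. Hence
$$E^h_0\Phi_n-\lambda n=\sum_{j\ge0}2^{-j-1}E^h_0I_{2^jn}\in[0,C\varepsilon].\qquad∎$$

**Proof of part (ii).** All the bounds below are uniform in $x,x'$. Lemmas 1 and 2 give $\|\hat I_0\|_k\le Ck^{3/2}\varepsilon\sqrt R$. Since $\hat I_0\le4R$,
$$
E\hat I_0^{\,k}\le(4R)^{k/3}\,\|\hat I_0\|_k^{2k/3}\le\big(Ck(\varepsilon R)^{2/3}\big)^k .
$$
So $Ee^{16\hat I_0}\le2$ if $c_0$ is small.

Let $\nu$ be a unit vector orthogonal to $v$, and let $\Delta_j=\nu\cdot(S_{2jn}-S'_{2jn})$. The processes $\nu\cdot S$ and $\nu\cdot S'$ are martingales with bounded steps. By Azuma's maximal inequality, $P(\hat I_0>0)\le4e^{-c\Delta_0^2/n}$. Put $X_j=e^{4\hat I_j}-1$. Hölder's inequality gives
$$
EX_0\le4\,\|\hat I_0\|_2\,\|e^{4\hat I_0}\|_4\,P(\hat I_0>0)^{1/4}\le C\varepsilon\sqrt R\;e^{-c\Delta_0^2/n}.
$$
By the Berry–Esseen theorem, $\Delta_j$ falls in any given interval of length $\sqrt n$ with probability at most $C/\sqrt{j+1}$. Hence $EX_j\le C\varepsilon\sqrt{R/(j+1)}$, and
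$$
b:=\sup_{x,x'}\sum_{j<N}EX_j\le C\varepsilon\sqrt{RN}.
$$
We finish as in Khas'minskii's lemma. Expand $\prod_{j<N}(1+X_j)$. By the Markov property, the terms with $p$ factors have total expectation at most $b^p$. If $c_0$ is small then $b\le1/2$, and the whole sum is at most $1+2b$. ∎

## 3 Asymptotics of Lyapunov exponents

We keep $h$ with $\Lambda(h)=\lambda$, and call $h\cdot z$ the *level* of $z$.

The annealed bound has to cover paths that stay for a long time among sites already visited. To handle them, we retain only pieces of the path whose starting levels increase steadily.

**Proposition 1.** *We have $\displaystyle\limsup_{r\to\infty}\frac1r\ln\mathbb E\,e(h,r)\le-1+C\varepsilon^2$.*

*Proof.* An integer $A$ and then a number $K$ will be chosen large, depending only on $d$. Let $n$ be a power of $2$ such that $R=\lambda n$ satisfies
$$K\ln(1/\varepsilon)\le R<2K\ln(1/\varepsilon).$$

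*Step 1: cycles.* Put $\sigma_0=0$. Cycle $j$ starts at time $\sigma_j$ with $n$ steps, which we call *piece* $j$. Let $u_j$ be the least integer $u\ge0$ such that $h\cdot(S_{\sigma_j+n}-S_{\sigma_j})+u\ge R/2$. The cycle ends with a waiting period, which lasts until
$$
\sigma_{j+1}=\inf\{t\ge\sigma_j+n:\ h\cdot(S_t-S_{\sigma_j+n})\ge u_j\}.
$$
These times are $P_0$-a.s. finite. Each cycle raises the level by at least $R/2$. Within a cycle, the level never exceeds its initial value by more than $n+2$. Let $b_j=h\cdot(S_{\sigma_{j+1}}-S_{\sigma_j+n})$ be the level gained while waiting.

Piece $j$ is *kept* if $|h\cdot(S_{\sigma_j+t}-S_{\sigma_j})|\le AR$ for all $t\le n$. Let $\ell^j=\ell_{[\sigma_j,\sigma_j+n)}$ if it is kept, and $\ell^j=0$ otherwise. Define
$$
Z_j=R-\Phi(\ell^0+\dots+\ell^j)+\Phi(\ell^0+\dots+\ell^{j-1}).
$$
Since $\Phi$ is monotone, $Z_j\le R$.

If $\sigma_N\le H(h,r)<\sigma_{N+1}$, then $N\le2(r+1)/R$ and $h\cdot S_{\sigma_N}\ge r-n-2$. Therefore
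$$
\begin{aligned}
\mathbb E\,e(h,r)&\le e^{-r+n+2}\sum_{N\le2(r+1)/R}E_0\exp\big(h\cdot S_{\sigma_N}-\Phi(\ell^0+\dots+\ell^{N-1})\big)\\
&=e^{-r+n+2}\sum_{N\le2(r+1)/R}\tilde E\exp\Big(\sum_{j<N}(b_j+Z_j)\Big).
\end{aligned} \tag{10}
$$
Under $\tilde P$, the steps of the pieces have law $P^h$, and each waiting period is read from its own auxiliary simple random walk. The increments of the successive cycles are i.i.d.

*Step 2: reduction to one cycle.* Either $b_0=0$ or $b_0\le R/2-h\cdot S_n+2$. By convexity $\Lambda(-h/4)\le\lambda/4$, so
$$
\tilde Ee^{5b_0/4}\le1+C\exp\big(5R/8+n\Lambda(-h/4)-R\big)\le1+Ce^{-R/8}. \tag{11}
$$

Put $M=4A$ and $\kappa=5(M+1)$. Two kept pieces whose indices differ by more than $M$ are disjoint. So for $j\ge M$, the variable $Z_j$ is a fixed function of the increments of cycles $j-M,\dots,j$.

Apply Hölder's inequality with exponents $5/4$ and $5$ to separate the $b_j$ from the $Z_j$. Apply it again over the residue classes of $j$ modulo $M+1$. This gives
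$$
\tilde E\exp\Big(\sum_{j<N}(b_j+Z_j)\Big)\le e^{MR}\,\big(\tilde Ee^{5b_0/4}\big)^{4N/5}\,\big(\tilde Ee^{\kappa Z_M}\big)^{(N-M)_+/\kappa}. \tag{12}
$$
For $K\ge16$ we have $e^{-R/8}\le\varepsilon^2$. By (10)–(12), it suffices to prove that
$$
\tilde Ee^{\kappa Z_M}\le1+C\varepsilon^2R. \tag{13}
$$

*Step 3: the main term.* Call piece $j$ *regular* if
$$|h\cdot(S_{\sigma_j+t}-S_{\sigma_j}-tv)|\le R/5\quad\text{for all }t\le n.$$
By (5) and Azuma's inequality, a piece is irregular with probability at most $2e^{-cR}$. For large $A$, it fails to be kept with probability at most $2e^{-cA^2R}$. We fix $A$ so large that regular pieces are kept and $cA^2\ge\kappa+1$. This is possible because $\kappa$ is affine in $A$.

Suppose that pieces $0,\dots,M$ are all regular. Then there is no waiting, and each of them raises the level by at least $4R/5$. Pieces $0,\dots,M-2$ lie at levels at most $h\cdot S_{\sigma_{M-1}}+2R/5$. Piece $M$ lies at levels at least $h\cdot S_{\sigma_{M-1}}+3R/5$, so it can meet only piece $M-1$. Thus $Z_M$ equals
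$$Z^*=R-(\Phi_{2n}-\Phi_n),$$
computed for the walk that makes the steps of piece $M-1$ and then those of piece $M$.

The variable $Z^*$ is defined on the whole probability space, and $Z^*\le R$. By Theorem 3(i), $\tilde EZ^*\le0$ and $\|Z^*\|_k\le C_k\varepsilon\sqrt R$. Since $e^{\kappa z}\le1+\kappa z+Cz^2$ for $z\le1$,
$$
\tilde Ee^{\kappa Z^*}\le1+C\varepsilon^2R+C_k\,e^{\kappa R}(\varepsilon\sqrt R)^k. \tag{14}
$$

*Step 4: the other configurations.* If piece $M$ is kept, Lemma 1 and the subadditivity of $J$ give
$$
Z_M\le R-\Phi(\ell^M)+8D\sum_{i<M}J(\ell^i,\ell^M).
$$
If piece $i$ is kept, then $u_i\le(A+2)R$. For an integer $0\le u\le(A+2)R$, let $J_{i,u}$ be the value of $J$ between the full pieces $i$ and $M$ when the $i$th waiting period is run with $u$ in place of $u_i$. Then $J(\ell^i,\ell^M)\le\sum_uJ_{i,u}$.

For fixed $u$, the vector from the end of piece $i$ to the start of piece $M$ is independent of the steps of both pieces. Condition on this vector and read piece $i$ backwards. Lemma 2 gives $D\|J_{i,u}\|_k\le C_k\varepsilon\sqrt R$. Together with Theorem 3(i), this yields
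$$
\tilde P(\text{piece }M\text{ is kept},\ Z_M>1)\le C_k(\varepsilon R^{3/2})^k .
$$

Outside the event of Step 3, one of three things happens: piece $M$ is not kept, or it is kept and $Z_M>1$, or some piece is irregular and $Z_M\le1$. Using $Z_M\le R$ in the first two cases and adding (14), we get
$$
\tilde Ee^{\kappa Z_M}\le1+C\varepsilon^2R+Ce^{-cR}+C_k\,e^{\kappa R}(\varepsilon R^{3/2})^k .
$$
Choose $K\ge16$ with $cK\ge2$, and then $k\ge2\kappa K+3$. Since $R<2K\ln(1/\varepsilon)$, the last two terms are $O(\varepsilon^2)$. This proves (13). ∎

For the quenched bound we show that the point-to-point partition function stays close to its mean for a time of order $1/(\lambda\varepsilon^2)$. We then join such stretches by oriented percolation, which requires no moment of $V$.

**Proposition 2.** *We have $1/\alpha_F^*(h)\le1+C\varepsilon^2$.*

*Proof.* Let $\delta=\delta(d)>0$ be small. Choose powers of two $n$ and $T$ such that, with $R=\lambda n$,
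$$
c_0/2<\varepsilon R\le c_0,\qquad\delta/2<\varepsilon^2\lambda T\le\delta .
$$
Take first $\delta$ and then $\theta$ small. By (5) we may assume that
$$
16\sqrt T<n|v|,\qquad R\ge1,\qquad T\ge8n,\qquad|h|\sqrt T\le\lambda T/2. \tag{15}
$$

Let $\nu$ be a unit vector orthogonal to $v$. For integers $i\ge0$ and $j$ with $i+j$ even, put $z_{ij}=iTv+j\sqrt T\,\nu$. Let $W_{ij}$ be the set of even sites within distance $\sqrt T$ of $z_{ij}$. It has at least $cT^{d/2}$ elements. We draw an oriented edge from $(i,j)$ to each of $(i+1,j\pm1)$.

*Step 1: bridges.* Fix an edge, and points $x\in W_{ij}$ and $y\in W_{i+1,j\pm1}$. Then $|y-x-Tv|\le3\sqrt T$. The local limit theorem, which is uniform in $|h|\le1$, gives
$$
P^h_x(S_T=y)\ge cT^{-d/2},\qquad\sup_zP^h_0(S_{T/4}=z)\le CT^{-d/2}. \tag{16}
$$
Let $Q=P_x(\,\cdot\mid S_T=y)$, viewed as a law on paths of length $T$. It is also the bridge of $P_x^h$. By (16), the first $3T/4$ steps have a density at most $C$ under $Q$ with respect to $P^h$. The same holds for the last $3T/4$ steps.

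Put $B_t=S_t-x-t(y-x)/T$. Let $\mathcal G$ be the set of paths such that:

- (a) $|B_t|\le6\sqrt T$ for all $t\le T$;
- (b) $\Phi(\ell_{[0,T/2)})$ and $\Phi(\ell_{[T/2,T)})$ are both at most $\lambda T/2+1$;
- (c) $\Phi(\ell_{[pn,(p+1)n)})\le2R$ for $0\le p<T/n$.

The steps are exchangeable under $Q$, so $B_t/(T-t)$ is a martingale. Its second moment at time $T/2$ is at most $2/T$. By Doob's inequality and time reversal, (a) fails with probability at most $1/9$.

By the density bound, Theorem 3(i) and Chebyshev's inequality, (b) or (c) fails with probability at most
$$C\varepsilon^2\lambda T+C\,\frac Tn\,\frac{\varepsilon^2}R\le C\delta.$$
Hence $Q(\mathcal G)\ge3/4$. Note also that on $\mathcal G$,
$$
|S_t-z_{ij}-tv|\le8\sqrt T\qquad(0\le t\le T). \tag{17}
$$

*Step 2: second moment.* Define
$$
\mathcal Z(x,y)=Q\Big[\exp\Big(\Phi_T-\sum_{t<T}V(S_t)\Big);\mathcal G\Big].
$$
Integrating the potential gives $\mathbb E\mathcal Z=Q(\mathcal G)$ and
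$$
\operatorname{Var}\mathcal Z=Q^{\otimes2}\big[e^{I(\ell_{[0,T)},\ell'_{[0,T)})}-1;\ \mathcal G\times\mathcal G\big].
$$
On $\mathcal G\times\mathcal G$, by (15) and (17), any two visits to the same site, by either path, are less than $n$ apart in time. All the visits to a site therefore occur in one interval $[pn,(p+2)n)$ with $0\le p\le T/n-2$. Using (c) and $I\le\Phi$, we get
$$
I(\ell_{[0,T)},\ell'_{[0,T)})\le\sum_p\min\big\{4R,\ I(\ell_{[pn,(p+2)n)},\ell'_{[pn,(p+2)n)})\big\}=\Sigma_1+\dots+\Sigma_4 .
$$
Here the terms are grouped by the parity of $p$ and by whether $pn<T/2$. By convexity,
$$e^{\Sigma_1+\dots+\Sigma_4}-1\le\frac14\sum_{a=1}^4(e^{4\Sigma_a}-1).$$

Each $\Sigma_a$ depends only on the first $3T/4$ steps of both paths, or only on their last $3T/4$ steps read backwards from $y$. At the price of a constant factor, we may thus replace the bridges by free walks of law $P^h$ or $P^{-h}$. Theorem 3(ii) then applies, with $h$ or $-h$, after conditioning on the positions at the start of the first interval involved. The number $N$ of intervals satisfies $\varepsilon\sqrt{RN}\le\sqrt\delta$. We conclude that
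$$
\operatorname{Var}\mathcal Z\le C\sqrt\delta,\qquad\mathbb P\big(\mathcal Z(x,y)<1/2\big)\le C\sqrt\delta. \tag{18}
$$

Call the pair $(x,y)$ *good* if $\mathcal Z(x,y)\ge1/2$. On $\mathcal G$ we have $\Phi_T\le\lambda T+2$ by (b). Also $P_x(S_T=y)=e^{\lambda T-h\cdot(y-x)}P^h_x(S_T=y)$. So for a good pair, (16) gives
$$
E_x\Big[\exp\Big(-\sum_{t<T}V(S_t)\Big);\,S_T=y\Big]\ge c\,T^{-d/2}\,e^{-h\cdot(y-x)}. \tag{19}
$$

*Step 3: percolation.* Declare an edge open if a proportion at least $15/16$ of its pairs $(x,y)$ are good. By (18), an edge is closed with probability at most $C\sqrt\delta$.

By (17), the state of an edge issued from $(i,j)$ depends only on the potential within distance $8\sqrt T$ of the segment $[z_{ij},z_{ij}+Tv]$. The regions attached to $(i,j)$ and $(i',j')$ are disjoint when $|i-i'|\ge2$ or $|j-j'|\ge17$. The range of dependence is therefore bounded by an absolute constant.

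By the theorem of Liggett, Schonmann and Stacey [11], such a field dominates an independent one whose parameter tends to $1$ as its marginals tend to $1$. We fix $\delta$ so small that, with positive probability, an infinite open oriented path starts at $(0,0)$.

Let $W_0,W_1,\dots$ be the sets $W_{ij}$ along such a path. Call $x\in W_i$ *rich* if it forms a good pair with at least three quarters of $W_{i+1}$. Since the edges are open, at least three quarters of each $W_i$ is rich. So each rich point of $W_i$ forms a good pair with at least $|W_{i+1}|/2$ rich points of $W_{i+1}$.

Fix a rich point $x_0\in W_0$ and let $r_N=\min_{y\in W_N}h\cdot(y-x_0)$. By (5) and (15), $r_N\ge N\lambda T/2-2\sqrt T$. Multiply (19) along chains of rich points joined by good pairs, and sum over these chains:
$$
E_{x_0}\Big[\exp\Big(-\sum_{t<NT}V(S_t)\Big);\,S_{NT}\in W_N\Big]\ge c^N\exp\big(-r_N-2\sqrt T\big).
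$$
Since $V\ge0$, the left side is at most $e(h,r_N)$ computed in the potential shifted by $x_0$. In particular $x_0\in\mathcal C$. There are finitely many choices for $x_0$, so Theorem A applies and gives
$$
\frac1{\alpha_F^*(h)}\le1+\frac{C}{\lambda T}\le1+C\varepsilon^2.\qquad∎
$$

**Proof of Theorem 2.** The bounds on $\varepsilon$ were obtained after Lemma 1.

Let $x\in\mathbb Z^d\setminus\{0\}$, and choose $h$ with $\Lambda(h)=\lambda$ and $h\cdot x=\xi_\lambda(x)$. Since $e(nx)\le e(h,n\,h\cdot x)$, Proposition 1 gives $\beta_F(x)\ge(1-C\varepsilon^2)\xi_\lambda(x)$. This extends to $\mathbb R^d$ by homogeneity and continuity.

Proposition 2 holds for every $h$ on the boundary of the convex body $\{\Lambda\le\lambda\}$. Hence
$$\{\alpha_F^*\le1\}\subset(1+C\varepsilon^2)\{\Lambda\le\lambda\}.$$
The support functions of these two sets are $\alpha_F$ and $(1+C\varepsilon^2)\xi_\lambda$, which gives the upper bound. ∎

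**Proof of Theorem 1.** By Theorem 2, it remains to compare $\lambda$ with $m(F)$. For $L$ geometric with mean $g$ and $t\in[0,\infty]$,
$$1-Ee^{-tL}=g\Big(g+\frac1{e^t-1}\Big)^{-1}.$$
The integral of the left side against $dF(t)$ is $E(1-e^{-\varphi(L)})$. This differs from $E\varphi(L)=\lambda g$ by at most
$$E\varphi(L)^2\le\varphi(g)^2\,E(1+L/g)^2\le C(\lambda g)^2,$$
where we used (3). Consequently
$$
\lambda=\big(1+O(\lambda g)\big)\int\Big(g+\frac1{e^t-1}\Big)^{-1}dF(t).
$$
Replacing $g$ by $\bar g$ multiplies the integral by a factor between $1$ and $g/\bar g$.

*Case $d=2$.* By (3), $\lambda\le-\ln(1-\theta)\le\lambda g$. With (4), this gives
$$\pi g=\ln(1/\theta)+O(\ln\ln(1/\theta)),\qquad \lambda g=O(\theta\ln(1/\theta)).$$

*Case $d\ge3$.* Here $\lambda=O(\theta)$ and $g=1/q_d+O(\sqrt\theta)$.

In both cases $\lambda/m(F)-1$ has the order stated in the theorem. ∎

We end with two explicit examples. The first shows that heavy tails produce a logarithmic factor in the plane.

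**Corollary 1.** *Let $d=2$ and $V=\gamma U$, where $\mathbb P(U>t)\sim t^{-a}$ as $t\to\infty$, with $0<a<1$. As $\gamma\to0$, for $x\ne0$,*
$$
\alpha_F(x)\sim\beta_F(x)\sim2|x|\Big(\frac{\pi a}{\sin\pi a}\Big)^{1/2}\gamma^{a/2}\Big(\frac a\pi\ln\frac1\gamma\Big)^{-(1-a)/2}.
$$

*Proof.* Here $\theta$ is of order $\gamma^a$, so $\bar g\sim(a/\pi)\ln(1/\gamma)$. We have $0\le t^{-1}-(e^t-1)^{-1}\le1/2$ and $\bar g\to\infty$, so we may replace $e^t-1$ by $t$ in (1). Put $s=\gamma\bar g$, which tends to $0$. By dominated convergence,
$$
m(F)\sim\frac1{\bar g}\,\mathbb E\frac{sU}{1+sU}=\frac1{\bar g}\int_0^\infty\frac{\mathbb P(U>t/s)}{(1+t)^2}\,dt\sim\frac{s^a}{\bar g}\cdot\frac{\pi a}{\sin\pi a}.
$$
Theorem 1 gives the result. ∎

**Corollary 2.** *Let $V(0)=\infty$ with probability $p$ and $V(0)=0$ otherwise, and put $l=\ln(1/p)$. As $p\to0$, uniformly over $|x|=1$, both $\alpha_F(x)^2$ and $\beta_F(x)^2$ are equal to*
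$$
\frac{4\pi p}{l+\ln l+\ln(8/\pi)+O(l^{-1}\ln l)}\qquad\text{if }d=2,
$$
$$
6q_3\,p\,\Big(1+\frac{3\sqrt6}{2\pi}\,q_3^{3/2}\sqrt p+O(p\,l^2)\Big)\qquad\text{if }d=3.
$$

*Proof.* Equation (2) reads $\lambda g(\lambda)=-\ln(1-p)$. If $d=2$, inserting (4) and iterating gives
$$\pi g=l+\ln l+\ln(8/\pi)+O(l^{-1}\ln l).$$
If $d=3$, (4) gives
$$g=q_3^{-1}-\frac{3\sqrt6}{2\pi}\sqrt{q_3p}+O(p).$$
By Theorem 2, the squared exponents equal $2d\lambda\,(1+O(\varepsilon^2+\lambda))$. Here $\varepsilon^2=O(l^{-2})$ if $d=2$, and $\varepsilon^2=O(p\,l^2)$ if $d=3$. ∎

The term in $\sqrt p$ is the lattice analogue of the concentration correction that Felderhof and Deutch [5] derived, non-rigorously, for diffusion among absorbing spheres.
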